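\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dtw}{d_{\mathrm{DTW}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}

\title{Dynamic Time Warping Under Translation:\\
Approximation by Blockwise Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dynamic Time Warping (DTW) distance compares two curves by summing distances
along the best alignment of their vertices. To compare shapes rather than
positions, one minimizes it over all translations of one curve. Bringmann,
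Kisfaludi-Bak, K\"unnemann, Marx, and Nusser (SoCG 2022) showed that for
$n$-vertex curves in the plane this minimum can be $(1+\eps)$-approximated in time
$\tOh(n^{2.5}/\eps^2)$. Their algorithm follows a space-filling curve through a
set of translations while updating an offline dynamic shortest path data
structure for planar digraphs. Is this machinery necessary?

We give a short, self-contained proof that uses neither ingredient. We cut the
dynamic programming grid into $b\times b$ blocks and round the translation
separately in each block. A counting argument shows that $\tOh(b/\eps^2)$ rounded
translations per block suffice, so all versions of all blocks can be solved in
advance. The algorithm is deterministic. For curves with $n\ge m$ vertices in
$\RR^d$ under any $L_p$-norm, with $d$ fixed, it runs in time
$\tOh(nm^{1.5}/\eps^d)$, matching the general form of the earlier bound.
\end{abstract}

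\section{Introduction}

Dynamic time warping is a standard way to compare sequences such as speech
signals, signatures, and trajectories. Given curves $\pi=(\pi_1,\dots,\pi_n)$ and
$\sigma=(\sigma_1,\dots,\sigma_m)$ in $\RR^d$, a \emph{traversal} is a sequence of
index pairs from $(1,1)$ to $(n,m)$ in which each step increments one index or
both. The distance $\dtw(\pi,\sigma)$ is the minimum, over all traversals, of the
sum of $\norm{\pi_i-\sigma_j}$ over the visited pairs. The textbook dynamic
program finds it in time $\Oh(nm)$, and the Strong Exponential Time Hypothesis
rules out strongly subquadratic exact algorithms~\cite{ABW15,BK15}.

Two copies of one shape have a large DTW distance if they are drawn far apart.
\emph{DTW under translation} removes this effect by asking for
\[
  \OPT \coloneqq \min_{\tau\in\RR^d}\dtw(\pi,\sigma+\tau).
\]
For $m=1$ this is the geometric median problem, which in the Euclidean plane
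cannot be solved by radicals~\cite{Bajaj88}. One therefore looks for approximations.

\paragraph{Distance measures under translation.}
Minimizing over translations has been studied for the Fr\'echet
distance~\cite{AKW01,BKN21}, the earth mover's distance~\cite{BSWW24}, and the
Chamfer distance~\cite{HZZ26}. The work closest to ours is that of Bringmann,
Kisfaludi-Bak, K\"unnemann, Marx, and Nusser~\cite{BKKMN22}, who
$(1+\eps)$-approximate DTW under translation in time $\tOh(nm^{1.5}/\eps^d)$.
Their proof has two parts. The first reduces the problem to dynamic shortest
paths in a grid graph, ordering the translations along a space-filling curve so
that few weights change. The second invokes the offline data structure of Das,
Probst Gutenberg, and Wulff-Nilsen~\cite{DPW22}. That structure is a substantial
result in itself: it maintains persistent dense distance graphs on a recursive
$r$-division, and builds on the Dijkstra variant of Fakcharoenphol and
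Rao~\cite{FR06}. We are not aware of another proof of the bound.

\subsection{Our results}

\paragraph{A direct algorithm.}
We prove the bound of~\cite{BKKMN22} from scratch.

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and an $L_p$-norm on $\RR^d$. Given curves $\pi,\sigma$ with $n\ge m$
vertices and $\eps\in(0,1]$, we can deterministically compute a translation
$\tau$ and the value $\dtw(\pi,\sigma+\tau)\le(1+\eps)\OPT$ in time
$\Oh\big(nm^{1.5}\eps^{-d}\log^3(n/\eps)\big)$. In the Euclidean plane, this is
$\tOh(n^{2.5}/\eps^2)$.
\end{theorem}

The proof needs no dynamic data structure, no ordering of the translations, and
no search over distance thresholds. Its tools are a quadtree and the fact that
two paths with interleaved endpoints in a rectangle must meet.

\paragraph{The reduction to dynamic shortest paths.}
Bringmann et al.\ also state their reduction as a theorem about an arbitrary data
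structure. We do not use it, but it follows from the special case of our
construction in which each block is a single vertex; see
Theorem~\ref{thm:reduction}.

\subsection{Technical overview}\label{sec:overview}

For this overview, let $n=m$, treat $\eps$ as a constant, and ignore logarithmic
factors. Under a translation $\tau$, the pair $(i,j)$ costs the distance from
$\tau$ to the point $\pi_i-\sigma_j$.

\paragraph{Few candidate translations.}
A traversal visits at least $n$ of these $n^2$ points. If it pays $r$ per point
on average, then $\tau$ is within distance $2r$ of at least $n/2$ points. At each
scale $r$, only $\Oh(n)$ cells of a grid of width $r$ have that many points
nearby. Moving $\tau$ by $\eps r$ is harmless, so $\Oh(n)$ candidate translations
suffice. This argument is from~\cite{BKKMN22} and gives a cubic algorithm.

\paragraph{Few versions of each block.}
Our new observation is that the same count can be made \emph{locally}. Cut the
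$n\times n$ grid of pairs into $b\times b$ blocks. A traversal that touches a
block visits at least $b$ of the $\Oh(b^2)$ pairs in and around it. Hence, inside
this block, we may round $\tau$ to one of only $\Oh(b)$ translations, and charge
the error to what the traversal pays nearby. Different blocks may round $\tau$
differently. The rounding is done by a quadtree (Lemma~\ref{lem:round}). It is
close in spirit to the work of Har-Peled and Kumar~\cite{HK12}, who approximate
the distances to the $k$ nearest among $N$ points in space $\tOh(N/k)$. For $k=1$
it resembles the partition used in~\cite{BKKMN22} to count weight updates.

\paragraph{Reusing a block.}
For each version of each block we tabulate the distances between its boundary
vertices in time $\Oh(b^2)$. With this table, the dynamic program crosses the
block in time $\Oh(b)$. This technique is classical: the tables are due to
Apostolico, Atallah, Larmore, and McFaddin~\cite{AALM90}, they are searched as
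monotone matrices~\cite{AKMSW87}, and Crochemore, Landau, and
Ziv-Ukelson~\cite{CLZ03} reuse them across repeated blocks. We prove what we need
in Lemma~\ref{lem:tables}. Per block, we spend time $b\cdot b^2$ on the tables
and $n\cdot b$ on the candidates. For $b=\sqrt n$ there are $n$ blocks, and the
total is $n^{2.5}$.

\section{Preliminaries \& notation}

We work on a real RAM on which norms are evaluated in constant time. The only
norm-specific fact we use is $\norm{x}_\infty\le\norm{x}\le d\norm{x}_\infty$.
Hidden constants depend on $d$, and in asymptotic bounds $\log x$ stands for
$\log_2(2+x)$. We write $[n]=\{1,\dots,n\}$ and fix $\eta\coloneqq\eps/100$.

Let $G$ be the directed grid graph on $V=[n]\times[m]$ with edges from $(i,j)$ to
$(i+1,j)$, $(i,j+1)$, and $(i+1,j+1)$, whenever these exist. Its natural drawing
is planar. Traversals are the paths from $(1,1)$ to $(n,m)$, and we identify them
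with their vertex sets. Since $n\ge m$, each traversal $T$ has $n\le|T|<2n$. For
$v=(i,j)\in V$ and $U\subseteq V$, put
\[
  x_v\coloneqq\pi_i-\sigma_j,\qquad
  c(U,\tau)\coloneqq\sum_{v\in U}\norm{x_v-\tau},\qquad
  f(\tau)\coloneqq\min_{\text{traversals }T}c(T,\tau).
\]
Thus $f(\tau)=\dtw(\pi,\sigma+\tau)$. Fix an optimal translation $\tau^*$ and a
traversal $T^*$ with $c(T^*,\tau^*)=\OPT$. By the triangle inequality, every
$\tau$ satisfies
\begin{equation}\label{eq:lip}
  f(\tau)\le c(T^*,\tau)\le\OPT+(2n-1)\norm{\tau-\tau^*}.
\end{equation}

As in~\cite{BKKMN22}, we get a rough estimate by aligning the first vertices. Let
$\tau_0\coloneqq x_{(1,1)}$ and compute $\Delta\coloneqq f(\tau_0)$. Since
$(1,1)\in T^*$, we have $\norm{\tau_0-\tau^*}\le\OPT$, and~\eqref{eq:lip} gives
$\OPT\le\Delta\le 2n\cdot\OPT$. If $\Delta=0$, we return $\tau_0$. Otherwise
$\tau^*$ lies in the cube $K\coloneqq\tau_0+[-2\Delta,2\Delta)^d$.

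All our quadtrees have root $K$. \emph{Splitting} a cube replaces it by $2^d$
half-open cubes of half the side length. At depth
$h\coloneqq\lceil\log_2(8n^2)\rceil$, the side length is at most
$\Delta/(2n^2)\le\OPT/n$. For a cube $C=a+[0,r)^d$, we write
$3C\coloneqq a+[-r,2r)^d$.

\section{Approximating DTW under translation by blockwise rounding}

We first give the rounding procedure and apply it to the whole grid and to each
block. We then show how to evaluate the rounded instances quickly.

\subsection{Rounding translations}

\begin{lemma}[Rounding]\label{lem:round}
Given $S\subseteq V$ and an integer $k\ge1$, we can partition $K$ into
$M=\Oh\big((1+|S|/k)\,\eta^{-d}\log n\big)$ quadtree cubes, called \emph{cells},
in time $\Oh(|S|\log n+M)$, such that the following holds. For each $\tau\in K$,
the center $\rho(\tau)$ of its cell can be found in time $\Oh(\log(n/\eta))$, and
\[
  \norm{\tau-\rho(\tau)}\le\eta\left(\frac{c(U,\tau)}{k}+\frac{\OPT}{n}\right)
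  \qquad\text{for all $U\subseteq S$ with $|U|\ge k$.}
\]
\end{lemma}

\begin{proof}
Starting from $K$, split a cube $C$ whenever its depth is less than $h$ and
$x_v\in3C$ for at least $k/2$ vertices $v\in S$. Call the cubes that remain
\emph{leaves}. To obtain the cells, subdivide each leaf uniformly for
$\lceil\log_2(d/\eta)\rceil$ further levels.

At each depth, a point lies in at most $3^d$ of the cubes $3C$, so at most
$2\cdot3^d|S|/k$ cubes are split. Hence there are $\Oh(1+h|S|/k)$ leaves, each
with $\Oh(\eta^{-d})$ cells. To build the tree, keep for each $C$ the list of all
$v\in S$ with $x_v\in3C$, and filter it to get the lists of the children. This
takes time $\Oh(|S|)$ per depth. We find $\rho(\tau)$ by descending the tree.

Let $\tau$ lie in a leaf $C$ of side length $r$. Its cell has side length at most
$\eta r/d$, so $\norm{\tau-\rho(\tau)}\le\eta r/2$. If $C$ has depth $h$, then
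$r\le\OPT/n$ and we are done. Otherwise, more than $k/2$ vertices $v\in U$ have
$x_v\notin3C$, and thus $\norm{x_v-\tau}\ge r$. This gives $r/2\le c(U,\tau)/k$.
\end{proof}

\paragraph{Candidates.}
Apply Lemma~\ref{lem:round} with $S=V$ and $k=n$, and let $Q\subseteq K$ be the
set of cell centers. Then $|Q|=\Oh(m\eta^{-d}\log n)$. Taking $\tau=\tau^*$ and
$U=T^*$ shows that some $q^*\in Q$ has $\norm{q^*-\tau^*}\le2\eta\,\OPT/n$.
By~\eqref{eq:lip},
\begin{equation}\label{eq:cand}
  f(q^*)\le(1+4\eta)\OPT.
\end{equation}

\paragraph{Blocks.}
Let $b\in[m]$. Cut both $[n]$ and $[m]$ into intervals of length $b$, where the
last interval may be shorter. This cuts $V$ into $\Oh(nm/b^2)$ \emph{blocks}. For
a block $B$, let $B^+$ be the union of $B$ and its at most eight neighboring
blocks. Apply Lemma~\ref{lem:round} with $S=B^+$ and $k=b$, and call the
resulting map $\rho_B$. Since $|B^+|\le9b^2$, this map takes only
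$\Oh(b\eta^{-d}\log n)$ values. For $\tau\in K$, define vertex weights
\[
  w_\tau(v)\coloneqq\norm{x_v-\rho_B(\tau)},
  \qquad\text{where $B$ is the block containing $v$.}
\]
Let $\tilde f(\tau)$ be the minimum of
$w_\tau(T)\coloneqq\sum_{v\in T}w_\tau(v)$ over all traversals $T$.

\begin{lemma}[Correctness]\label{lem:error}
For every $\tau\in K$, we have
$(1-20\eta)f(\tau)\le\tilde f(\tau)\le(1+20\eta)f(\tau)$.
\end{lemma}

\begin{proof}
It suffices to show $|w_\tau(T)-c(T,\tau)|\le20\eta\,c(T,\tau)$ for every
traversal $T$. Suppose that $T$ meets a block $B$. As $|T|\ge n\ge b$, we can
pick $b$ consecutive vertices of $T$ that include a vertex of $B$. They all lie
in $B^+$, so Lemma~\ref{lem:round} applies to $U=T\cap B^+$. Also,
$|T\cap B|<2b$. By the triangle inequality,
\[
  |w_\tau(T)-c(T,\tau)|
  \le\sum_B|T\cap B|\cdot\norm{\tau-\rho_B(\tau)}
  \le2\eta\sum_B c(T\cap B^+,\tau)+\eta\,|T|\,\frac{\OPT}{n}.
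\]
Each vertex lies in at most nine sets $B^+$, so the first term on the right is at
most $18\eta\,c(T,\tau)$. The second is at most $2\eta\,\OPT\le2\eta\,c(T,\tau)$.
\end{proof}

\subsection{Solving the rounded instances}

Give $G$ arbitrary nonnegative vertex weights. Let $\dist(u,v)$ be the minimum
weight of a path from $u$ to $v$, counting both endpoints, or $\infty$ if there
is no such path. A \emph{rectangle} is a subset of $V$ that is a product of two
intervals. Its \emph{entries} are the vertices in its first row or first column,
and its \emph{exits} are those in its last row or last column. Its \emph{table}
lists $\dist(u,v)$ for all entries $u$ and exits $v$. Paths are monotone, so the
table depends only on the weights inside the rectangle.

\begin{lemma}[Tables; cf.~\cite{AALM90}]\label{lem:tables}
\leavevmode
\begin{enumerate}
\item[(a)] Let a rectangle $R$ be cut by horizontal and vertical lines into
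$\ell$ rectangles with sides at most $b$, whose tables are known. Given an entry
$s$ of $R$, we can compute $\dist(s,v)$ for all exits $v$ of $R$ in time
$\Oh(\ell b\log b)$.
\item[(b)] The table of a rectangle with sides at most $b$ can be computed in
time $\Oh(b^2\log^2b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We process the $\ell$ pieces row by row, and compute the distances from $s$
to the exits of each piece $B$. For an entry $u$ of $B$, let $g(u)=0$ if $u=s$.
Otherwise, let $g(u)$ be the minimum of $\dist(s,y)$ over the in-neighbors
$y\in R\setminus B$ of $u$, or $\infty$ if there are none. Each such $y$ is an
exit of an earlier piece, so $g$ is computed in time $\Oh(b)$. The first vertex
in $B$ of a path from $s$ is an entry of $B$. Hence every exit $v$ of $B$
satisfies
\begin{equation}\label{eq:dp}
  \dist(s,v)=\min_{\text{entries $u$ of $B$}}\big(g(u)+\dist(u,v)\big).
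\end{equation}
This value is infinite exactly if some coordinate of $v$ is smaller than that of
$s$, and we set such exits aside. Order the entries $(i,j)$ by $j-i$, and order
the exits in the same way. For each remaining exit $v$, let $\mu(v)$ be the first
entry that attains the minimum in~\eqref{eq:dp}.

We claim that $\mu$ is nondecreasing. Suppose instead that $v<v'$, but
$u\coloneqq\mu(v')<u'\coloneqq\mu(v)$. Then $u,u',v',v$ occur in this cyclic
order around the boundary of $B$. By planarity, a shortest path from $u$ to $v'$
shares a vertex with a shortest path from $u'$ to $v$. (This is also clear if $B$
is a single row or column.) Exchange the two paths after this vertex and add
$g(u)+g(u')$ to obtain
\[
  \big(g(u)+\dist(u,v)\big)+\big(g(u')+\dist(u',v')\big)
  \le\dist(s,v)+\dist(s,v')<\infty.
\]
By~\eqref{eq:dp}, the two brackets are at least $\dist(s,v)$ and $\dist(s,v')$,
respectively, so equality holds for both. Thus $u$ attains the minimum for $v$,
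which contradicts $u<\mu(v)$.

Now find $\mu(v)$ for the median exit $v$ by scanning all entries. Recurse on the
earlier exits with the entries up to $\mu(v)$, and on the later exits with the
entries from $\mu(v)$ on. Each of the $\Oh(\log b)$ recursion levels takes time
$\Oh(b)$.

(b) The case $b=1$ is trivial. Otherwise, cut the rectangle into at most four
pieces with sides at most $\lceil b/2\rceil$, compute their tables recursively,
and apply (a) to each of the fewer than $2b$ entries. The time satisfies
$t(b)\le4t(\lceil b/2\rceil)+\Oh(b^2\log b)$, so $t(b)=\Oh(b^2\log^2b)$.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $b=\lceil\sqrt m\,\rceil$, so that there are $\Oh(n)$ blocks. The algorithm
is as follows.
\begin{enumerate}
\item Compute $K$, the candidate set $Q$, and the maps $\rho_B$.
\item For each block $B$ and each value $z$ of $\rho_B$, compute the table of $B$
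under the weights $\norm{x_v-z}$ by Lemma~\ref{lem:tables}(b). Store it with the
cell of $z$.
\item For each $q\in Q$, look up in each block $B$ the table stored for
$\rho_B(q)$. These are the tables for the weights $w_q$, so
Lemma~\ref{lem:tables}(a) with $R=V$ and $s=(1,1)$ yields $\tilde f(q)$.
\item Return a candidate $\hat q$ that minimizes $\tilde f$, together with
$f(\hat q)$.
\end{enumerate}
By Lemma~\ref{lem:error}, inequality~\eqref{eq:cand}, and $\eta=\eps/100$,
\begin{equation}\label{eq:final}
  f(\hat q)\le\frac{\tilde f(q^*)}{1-20\eta}
  \le\frac{(1+20\eta)(1+4\eta)}{1-20\eta}\,\OPT
  \le\frac{1+\eps/4}{1-\eps/5}\,\OPT\le(1+\eps)\OPT.
\end{equation}
Steps 1 and 4 take time $\Oh(nm\eps^{-d}\log n)$. Step 2 builds
$\Oh(nb\eps^{-d}\log n)$ tables, each in time $\Oh(b^2\log^2b)$. Step 3 handles
$\Oh(m\eps^{-d}\log n)$ candidates, each in time
$\Oh\big(n\log(n/\eps)+nb\log b\big)$. All of these costs are within
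$\Oh\big(nm^{1.5}\eps^{-d}\log^3(n/\eps)\big)$.
\end{proof}

Choosing $b=1$ instead gives the general reduction of~\cite{BKKMN22}, which is
stated there for $d=2$. As in that paper, the accuracy of the queries is rescaled
by a constant factor. The proof is in Appendix~\ref{app:reduction}.

\begin{theorem}\label{thm:reduction}
Suppose that a data structure for $N$-vertex directed grid graphs changes an edge
weight in time $\mathsf U(N)$, and $(1+\eps/10)$-approximates the distance
between two fixed vertices in time $\mathsf Q(N)$. Then DTW under translation in
$\RR^d$ under any $L_p$-norm can be $(1+\eps)$-approximated in time
\[
  \Oh\Big(\mathsf U(nm)\,\frac{nm}{\eps^d}\log^2\frac n\eps
         +\mathsf Q(nm)\,\frac{m}{\eps^d}\log\frac n\eps\Big).
\]
\end{theorem}

\section{Conclusion and open problems}

The $\tOh(n^{2.5}/\eps^2)$ bound for DTW under translation follows from one
counting argument, applied to the whole grid and to each block, together with
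precomputed distance tables. We have not improved the exponent, and we leave open
the question from~\cite{BKKMN22} of whether near-quadratic time is possible. Our
proof suggests two directions.
\begin{itemize}
\item We store $\Theta(b^2)$ exact distances for each version of a block. Are
there approximate tables of size $\tOh(b)$, for fixed $\eps$, that can be merged
in time $\tOh(b)$?
\item We never use that the points $x_v$ are differences $\pi_i-\sigma_j$. Can
this structure reduce the number of versions or the work per version?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABW15}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
Tight hardness results for LCS and other sequence similarity measures.
In \emph{Proc.\ FOCS}, 2015.

\bibitem{AKMSW87}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber.
Geometric applications of a matrix-searching algorithm.
\emph{Algorithmica}, 2, 1987.

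\bibitem{AKW01}
H.~Alt, C.~Knauer, and C.~Wenk.
Matching polygonal curves with respect to the Fr\'echet distance.
In \emph{Proc.\ STACS}, 2001.

\bibitem{AALM90}
A.~Apostolico, M.~J. Atallah, L.~L. Larmore, and S.~McFaddin.
Efficient parallel algorithms for string editing and related problems.
\emph{SIAM J.\ Comput.}, 19(5), 1990.

\bibitem{Bajaj88}
C.~Bajaj.
The algebraic degree of geometric optimization problems.
\emph{Discrete Comput.\ Geom.}, 3, 1988.

\bibitem{BKKMN22}
K.~Bringmann, S.~Kisfaludi-Bak, M.~K\"unnemann, D.~Marx, and A.~Nusser.
Dynamic time warping under translation: Approximation guided by space-filling
curves. In \emph{Proc.\ SoCG}, 2022. arXiv:2203.07898.

\bibitem{BK15}
K.~Bringmann and M.~K\"unnemann.
Quadratic conditional lower bounds for string problems and dynamic time warping.
In \emph{Proc.\ FOCS}, 2015.

\bibitem{BKN21}
K.~Bringmann, M.~K\"unnemann, and A.~Nusser.
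Discrete Fr\'echet distance under translation: Conditional hardness and an
improved algorithm. \emph{ACM Trans.\ Algorithms}, 17(3), 2021.

\bibitem{BSWW24}
K.~Bringmann, F.~Staals, K.~W\k{e}grzycki, and G.~van Wordragen.
Fine-grained complexity of earth mover's distance under translation.
arXiv:2403.04356, 2024.

\bibitem{CLZ03}
M.~Crochemore, G.~M. Landau, and M.~Ziv-Ukelson.
A subquadratic sequence alignment algorithm for unrestricted scoring matrices.
\emph{SIAM J.\ Comput.}, 32(6), 2003.

\bibitem{DPW22}
D.~Das, M.~Probst Gutenberg, and C.~Wulff-Nilsen.
A near-optimal offline algorithm for dynamic all-pairs shortest paths in planar
digraphs. In \emph{Proc.\ SODA}, 2022. arXiv:2606.01809.

\bibitem{FR06}
J.~Fakcharoenphol and S.~Rao.
Planar graphs, negative weight edges, shortest paths, and near linear time.
\emph{J.\ Comput.\ Syst.\ Sci.}, 72(5), 2006.

\bibitem{HZZ26}
G.~Halevi, D.~Zhang, and J.~Zhang.
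Approximate algorithms for Chamfer distance under translation.
arXiv:2605.25280, 2026.

\bibitem{HK12}
S.~Har-Peled and N.~Kumar.
Down the rabbit hole: Robust proximity search and density estimation in sublinear
space. In \emph{Proc.\ FOCS}, 2012. arXiv:1111.2942.

\end{thebibliography}

\appendix

\section{Deferred proof of the reduction}\label{app:reduction}

This appendix is not needed for Theorem~\ref{thm:main}. The ordering of the
candidates used here is the z-order of~\cite{BKKMN22}.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Set $b=1$. Each vertex $v$ is then a block, and its weight $w_\tau(v)$ is
constant on each of its $\Oh(\eps^{-d}\log n)$ cells. List $Q$ in depth-first
order of its quadtree, with a fixed order on the children of a cube. Since all
quadtrees have the same root $K$, the candidates in any quadtree cube are
consecutive in this list. So, as $q$ runs through the list, each weight $w_q(v)$
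has to be set only $\Oh(\eps^{-d}\log n)$ times.

To schedule the updates for $v$, locate the cell of $v$ that contains the current
candidate, record an update at this candidate, and jump by binary search to the
first later candidate outside the cell. This takes time $\Oh(\log(n/\eps))$ per
update.

We put the weight of each vertex on its at most three incoming edges. For each
$q$ in turn, we perform the recorded updates, query the distance from $(1,1)$ to
$(n,m)$, and add $w_q((1,1))$. This approximates $\tilde f(q)$ within a factor
$1+\eps/10$. Let $\hat q$ be the candidate with the smallest answer. As
in~\eqref{eq:final},
\[
  f(\hat q)\le\frac{(1+\eps/10)(1+\eps/4)}{1-\eps/5}\,\OPT\le(1+\eps)\OPT,
\]
and we return $\hat q$ and $f(\hat q)$. In total, we use
$\Oh(nm\eps^{-d}\log n)$ updates, $\Oh(m\eps^{-d}\log n)$ queries, and
$\Oh(nm\eps^{-d}\log^2(n/\eps))$ additional time.
\end{proof}

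\end{document}
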